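\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Weil type bound for bilinear averages]{A Weil type bound for bilinear averages in all characteristics, with optimal dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

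\begin{abstract}
Let $\vp_1,\vp_2$ be rational functions over $\Fq$ of degree at most $d\le q^{1/4}$, with $\vp_1$, $\vp_2$ and $\vp_1-\vp_2$ nonconstant. We show that the bilinear average along the curve $(\vp_1,\vp_2)$ differs from the average over the additive coset spanned by the curve by at most $Cdq^{-1/4}$ in the $L^2\times L^2\to L^2$ norm, where $C$ is absolute. Nothing is assumed about the characteristic or about linear independence, and the bound is optimal in both $d$ and $q$. Dong, Li and Sawin had obtained $C(d)q^{-1/8}$ for linearly independent polynomials in large characteristic. We deduce a Roth type theorem for three sets with the best possible power of $q$, and a power saving for arbitrary three-term polynomial progressions in fixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $q>2$ be a power of a prime $p$, and put $\psi(x)=e^{2\pi i\,\mathrm{Tr}_{\Fq/\F_p}(x)/p}$. Given a pair $\Gamma=(\vp_1,\vp_2)$ of rational functions over $\Fq$, let $Y$ be the affine line with their poles removed. We study the bilinear average
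\[
\cA_\Gamma(f_1,f_2)(x)=\E_{y\in Y(\Fq)}\,f_1(x+\vp_1(y))f_2(x+\vp_2(y)),
\]
whose Fourier multiplier is
\[
K(a,b)=\E_{y\in Y(\Fq)}\,\psi(a\vp_1(y)+b\vp_2(y)).
\]
Let $H$ be the smallest coset of an additive subgroup of $\Fq^2$ that contains $\Gamma(y)$ for every $y\in Y(\Fq)$. The expected main term for $\cA_\Gamma$ is
\[
\cA_H(f_1,f_2)(x)=\E_{(s,t)\in H}\,f_1(x+s)f_2(x+t).
\]
It equals $\E[f_1]\E[f_2]$ when $H=\Fq^2$.

Here $\E$ denotes an average. We write
\[
\|f\|_2^2=\E_x|f(x)|^2,\qquad \|f\|_{l^r}^r=\sum_x|f(x)|^r,\qquad \hat f(a)=\E_xf(x)\psi(-ax).
\]
The degree of a rational function is its degree as a map $\mathbb P^1\to\mathbb P^1$. The notation $A\lesssim B$ means that $|A|\le CB$ with an \emph{absolute} constant $C$.

\begin{theorem}\label{main}
Let $\vp_1,\vp_2\in\Fq(X)$ have degree at most $d\le q^{1/4}$, and suppose that $\vp_1$, $\vp_2$ and $\vp_1-\vp_2$ are nonconstant. Then for all $f_1,f_2:\Fq\to\mathbb C$,
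\begin{equation}\label{eq:main}
\|\cA_\Gamma(f_1,f_2)-\cA_H(f_1,f_2)\|_2\lesssim d\,q^{-1/4}\|f_1\|_2\|f_2\|_2.
\end{equation}
\end{theorem}

The range $d\le q^{1/4}$ is the whole range in which the right side can be small. If $p>d$, the functions $1,\vp_1,\vp_2$ are linearly independent, and $q$ exceeds an absolute constant, then Weil's bound gives $H=\Fq^2$.

Estimates of this kind, with decay $q^{-\gamma}$, go back to Bourgain and Chang \cite{BC}, who obtained $\gamma=1/10$ for $(y,y^2)$ over prime fields. For linearly independent polynomials in large characteristic, Peluse \cite{P} obtained $\gamma=1/16$, and Dong, Li and Sawin \cite{DLS} obtained $\gamma=1/8$. For the single curve $(y,y^2)$, the exponent was raised to $3/16$ by Kavrut and Wu \cite{KW} and to $1/4$ by Lewko \cite{L}. Both arguments use the evaluation of quadratic Gauss sums.

For bounded functions, Hong and Lim \cite{HL} proved a power saving for independent rational functions over large prime fields. Ackelsberg and Bergelson \cite{AB2} proved one in fixed characteristic under an equidistribution hypothesis, with an exponent depending on the polynomials. The subgroup generated by the values of a polynomial appears as the main term in their work on two-point patterns \cite{AB1}. For dependent pairs such as $(\vp,2\vp)$ over prime fields, the Gowers norm bounds of Fouvry, Kowalski and Michel \cite{FKM} lead to $\gamma=1/8$ for bounded functions.

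Theorem \ref{main} gives $\gamma=1/4$ for all these three-point patterns. It also covers dependent pairs and pairs that fail to equidistribute in small characteristic, and it lets the degree grow with $q$. The criterion in \cite[Theorem 1.1]{DLS} asks for decay of $K$ and of a fourfold correlation of $K$. For our curves, decay to $\E[f_1]\E[f_2]$ needs only $|K(a,b)|<1$ for $(a,b)\ne(0,0)$, which is plainly necessary. The next theorem shows that \eqref{eq:main} cannot be improved.

\begin{theorem}\label{sharp}
Let $r\ge5$ be an odd prime power. In each of the following cases $H=\Fq^2$.
\begin{enumerate}
\item Let $q=r^2$, $m\mid r+1$, $d=2m\le r$ and $\Gamma=(y^m,y^{2m})$. There is $f\neq0$ with
\[
\|\cA_\Gamma(f,f)-\E[f]^2\|_2\ge\tfrac13\,d\,q^{-1/4}\|f\|_2^2.
\]
\item Let $q=r^2$ and $\Gamma=(y^2,y^{-2})$. There are $f_1,f_2$ of mean zero, bounded by $1$, with $\|\cA_\Gamma(f_1,f_2)\|_2\ge\frac23q^{-1/4}$. There are also sets with $|A_0||A_1||A_2|\ge\frac17q^{5/2}$ such that $A_0\times A_1\times A_2$ contains no triple $(x,x+\vp_1(y),x+\vp_2(y))$.
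\item Let $q=r^4$ and $\Gamma=(\lambda y^2,\lambda^2y^4)$, where $\lambda\in\Fq$ is not a square. There is a set of size $q^{3/4}$ containing no triple $x,x+\vp_1(y),x+\vp_2(y)$ with $y\ne0$.
\end{enumerate}
\end{theorem}

We record two Roth type consequences of Theorem \ref{main}. In both, $C$ is a sufficiently large absolute constant.

\begin{corollary}\label{roth}
Let $\Gamma$ be as in Theorem \ref{main}, with $H=\Fq^2$. If $A_0,A_1,A_2\subset\Fq$ satisfy $|A_0||A_1||A_2|\ge Cd^2q^{5/2}$, then $(x,x+\vp_1(y),x+\vp_2(y))\in A_0\times A_1\times A_2$ for $\gtrsim|A_0||A_1||A_2|/q$ pairs $(x,y)$. In particular, for a single set of density $\delta\ge Cd^{2/3}q^{-1/6}$ there are $\gtrsim\delta^3q^2$ such pairs.
\end{corollary}

To see this, put $\rho=|A_0||A_1||A_2|/q^3$. By Cauchy--Schwarz and \eqref{eq:main},
\[
\E[1_{A_0}\,\cA_\Gamma(1_{A_1},1_{A_2})]-\rho\lesssim dq^{-1/4}\rho^{1/2},
\]
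so the average is at least $\rho/2$. Theorem \ref{sharp}(2) shows that the exponent $5/2$ is optimal.

\begin{corollary}\label{smallchar}
For each prime $p$ there is $c_p>0$ with the following property. Let $\vp_1,\vp_2\in\Fq[X]$ be any distinct nonzero polynomials of degree at most $d$ that vanish at $0$. Then every subset of $\Fq$ of density $\delta\ge Cd^2q^{-c_p}$ contains three distinct elements $x,x+\vp_1(y),x+\vp_2(y)$.
\end{corollary}

\begin{remark}
Two questions are not settled here. The examples in Theorem \ref{sharp} use subfields, so they do not determine the best decay over prime fields. Also, for a single set, bounded degree and $H=\Fq^2$, we only locate the threshold between $q^{3/4}$ and $q^{5/6}$. Our construction for the lower end follows the subspace idea of Lewko \cite{L}, who found sets of size $q^{2/3}$ for $(y,y^2)$.
\end{remark}

\begin{remark}
The reduction of \eqref{eq:main} to a family of matrices is due to Dong, Li and Sawin \cite{DLS}. Kavrut and Wu \cite{KW} and Lewko \cite{L} noted that repeated use of Cauchy--Schwarz would approach the exponent $1/4$, given square-root cancellation in sums with more and more variables. We obtain enough cancellation in such sums from the integrality of weights. This use of moments is related to the method of Xu \cite{X}; see also \cite[Theorem 2.4]{FKMS}. The constants in the geometric part of the proof disappear in this step, which is why the dependence on $d$ comes out sharp.
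\end{remark}

Section \ref{sec:main} deduces Theorem \ref{main} from a weak estimate with an uncontrolled constant. Section \ref{sec:weak} proves that estimate in every characteristic. Theorem \ref{sharp} and Corollary \ref{smallchar} are proved in Sections \ref{sec:sharp} and \ref{sec:cor}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

We may assume that $q$ exceeds any given absolute constant. In particular $|Y(\Fq)|\ge q/2$. Since $y\mapsto y^p$ permutes $\Fq$, we may also assume that $\vp_1',\vp_2'$ are not both zero. Put
\[
\vp_0=\vp_1-\vp_2,\qquad k=\overline{\F}_q,\qquad \wp(z)=z^p-z.
\]

Let $\Lambda$ be the group of $(a,b)\in\Fq^2$ for which $\psi(a\vp_1+b\vp_2)$ is constant on $Y(\Fq)$. The multiplier of $\cA_\Gamma-\cA_H$ is $K_0=K\cdot(1-1_\Lambda)$. Weil's theorem \cite{W} gives $K(a,b)\lesssim dq^{-1/2}$ unless $a\vp_1+b\vp_2=\wp(w)$ with $w\in k(X)$. In the latter case $w-w(y_0)$ is Galois invariant for $y_0\in Y(\Fq)$, so $(a,b)\in\Lambda$. Hence
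\begin{equation}\label{eq:weil}
K_0(a,b)\lesssim dq^{-1/2}\quad\text{for all }a,b.
\end{equation}
Each of $\vp_1,\vp_2$ takes at least $q/(2d)$ values, and so at most $2d$ characters are constant on those values. Thus $\Lambda$ has at most $2d$ points on each horizontal or vertical line.

Next we define a set of exceptional frequencies. Let $y_0\in\mathbb P^1(k)$ be a pole of $\vp_0$. Write the polar part in a local parameter $z$ as $\sum_{p\nmid j}\sum_i a_{ij}z^{-jp^i}$. For $c\in k$,
\begin{equation}\label{eq:reduced}
c\vp_0\equiv\sum_{p\nmid j}\xi_j(c)z^{-j}\pmod{\wp\,k((z))},\qquad \xi_j(c)=\sum_i(ca_{ij})^{1/p^i}.
\end{equation}
The Swan conductor $\Sw_{y_0}(c\vp_0)$ of the associated Artin--Schreier character is the largest $j$ with $\xi_j(c)\ne0$, or zero if there is none. It takes its maximal value, which is positive, except at the zeros of the last nonzero $\xi_j$. The number of these zeros is at most the order of the pole. Let $Z_0$ be the set of $c$ for which $\Sw_{y_0}(c\vp_0)$ fails to be maximal at some pole $y_0$, and let $Z=Z_0-Z_0$. Then
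\[
0\in Z_0\subset Z,\qquad |Z|\le(\deg\vp_0)^2\le4d^2.
\]
For $h\notin Z$, the function $h\vp_0$ does not lie in $\wp\,k'(X)$ for any algebraically closed field $k'\supset k$.

Fix $h\in\Fq\setminus Z$ and define three functions on $Y^2$:
\[
s=\vp_1(y)-\vp_1(y'),\qquad t=\vp_2(y)-\vp_2(y'),\qquad g=h\vp_0(y').
\]
For $n\ge1$ put $Q=q^n$ and $\psi_n=\psi\circ\mathrm{Tr}_{\F_Q/\Fq}$. Let $U_n$ be the $Q\times Q$ matrix
\[
U_n(a,b)=\sum_{\substack{\mathbf y\in Y(\F_Q)^2\\ s(\mathbf y)=a,\ t(\mathbf y)=b}}\psi_n(g(\mathbf y)),
\]
and let $\|U_n\|$ be its operator norm on $l^2$.

\begin{proposition}\label{strong}
For $h\in\Fq\setminus Z$ we have $\|U_1\|\lesssim d^2q^{1/2}$.
\end{proposition}

We first deduce the theorem. Normalize $\|f_1\|_2=\|f_2\|_2=1$. As in \cite{DLS}, Parseval's identity gives
\begin{equation}\label{eq:expand}
\|\cA_\Gamma(f_1,f_2)-\cA_H(f_1,f_2)\|_2^2=\sum_h\sum_{u,v}F_h(u)G_h(v)K_0(u,v)\overline{K_0(u-h,v+h)},
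\end{equation}
where $F_h(u)=\hat f_1(u)\overline{\hat f_1(u-h)}$ and $G_h(v)=\hat f_2(v)\overline{\hat f_2(v+h)}$. These functions have $l^1$ norm at most $1$. By \eqref{eq:weil}, the terms with $h\in Z$ contribute $\lesssim d^4/q\le d^2q^{-1/2}$.

Now let $h\notin Z$. We have
\[
K(u,v)\overline{K(u-h,v+h)}=|Y(\Fq)|^{-2}\sum_{a,b}\psi(ua)U_1(a,b)\psi(bv).
\]
As a matrix in $(u,v)$, this has norm $q|Y(\Fq)|^{-2}\|U_1\|\lesssim d^2q^{-1/2}$. Weil's bound shows that $(h,-h)\notin\Lambda$, so $(u,v)$ and $(u-h,v+h)$ never both lie in $\Lambda$. Replacing $K$ by $K_0$ therefore changes at most $4d$ entries in each row and column, each by $\lesssim dq^{-1/2}$. By Schur's test the norm remains $\lesssim d^2q^{-1/2}$. Finally,
\[
\sum_h\|F_h\|_{l^2}\|G_h\|_{l^2}\le\Big(\sum_h\|F_h\|_{l^2}^2\Big)^{1/2}\Big(\sum_h\|G_h\|_{l^2}^2\Big)^{1/2}=1.
\]
Thus \eqref{eq:expand} is $\lesssim d^2q^{-1/2}$, which proves \eqref{eq:main}.

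We derive Proposition \ref{strong} from a much weaker estimate over all extensions of $\Fq$. From now on, constants in $O(\cdot)$ may depend on all the data except $n$.

\begin{proposition}\label{weak}
For $h\in\Fq\setminus Z$ we have $\|U_n\|=O(Q^{7/8})$.
\end{proposition}

Its proof is in Section \ref{sec:weak}. The passage from one proposition to the other uses the moments
\[
M_m(n)=\tr\,(U_nU_n^*)^m,\qquad w_m=\limsup_{n\to\infty}\frac{\log M_m(n)}{\log Q}.
\]

\begin{lemma}\label{integer}
Each $w_m$ is an integer or $-\infty$.
\end{lemma}

\begin{proof}
We have $M_m(n)=\sum_{x\in\F_Q^2}|T_n(x)|^2$, where $T_n=U_nU_n^*U_n\cdots$ has $m$ factors. The entries of $T_n$ are exponential sums over the fibres of a fixed morphism to $\mathbb A^2$. By the trace formula and \cite[3.3.1]{De}, $T_n$ is the trace function of a fixed $\ell$-adic complex which is mixed of integer weights. Partition $\mathbb A^2$ into smooth connected $\Fq$-varieties $S$ on which its cohomology sheaves are lisse. It suffices to treat the sum over one $S$, of dimension $\nu$ say.

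On $S$ we can write $T_n=\sum_i c_i\,t_{\cF_i}$. Here the $c_i$ are nonzero integers, and the $t_{\cF_i}$ are the trace functions of pairwise nonisomorphic irreducible lisse sheaves, each pure of integer weight \cite[3.4.1]{De}. We may assume that this sum is not empty. Let $w$ be the largest weight that occurs, and let $I$ be the set of indices with that weight. For $j\in I$ we have $\overline{t_{\cF_j}}=Q^wt_{\cF_j^\vee}$. The trace formula and Deligne's bound give
\[
Q^{-w-\nu}\sum_{x\in S(\F_Q)}|T_n(x)|^2=\sum_{i,j\in I}c_ic_j\tr\big(\mathrm{Fr}^n\mid H_c^{2\nu}(S_k,\cF_i\otimes\cF_j^\vee)(\nu)\big)+O(Q^{-1/2}).
\]
All eigenvalues on the right have modulus one. So the right side is bounded, and the mean over $n$ of each trace is the multiplicity of the eigenvalue $1$. A tensor product of semisimple representations in characteristic zero is semisimple. By Poincar\'e duality, this multiplicity is therefore $\dim\mathrm{Hom}(\cF_i,\cF_j)$, which is $1$ if $i=j$ and $0$ otherwise. The right side thus has mean $\sum_{i\in I}c_i^2>0$, and the growth exponent of the sum over $S$ is exactly $w+\nu$.
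\end{proof}

Say that a sequence has \emph{total degree at most} $B$ if it has the form $n\mapsto\sum_\alpha c_\alpha\alpha^n$, with distinct $\alpha\in\mathbb C^*$ and nonzero integers $c_\alpha$ satisfying $\sum|c_\alpha|\le B$. We use the following bound of Adolphson and Sperber. Wan and Zhang \cite{WZ} have since replaced $10^N$ by $2^N$.

\begin{thm}[{\cite[Theorem 1.8]{AS}}]
Let $f$ be a Laurent polynomial in $N$ variables over $\Fq$, and let $\Delta$ be the convex hull of the origin and its exponent vectors. If $\dim\Delta=N$, then $n\mapsto\sum_{x\in(\F_Q^*)^N}\psi_n(f(x))$ has total degree at most $10^NN!\,\mathrm{Vol}(\Delta)$.
\end{thm}

It follows that the bound $10^NN!\,\mathrm{Vol}(\Sigma)$ holds for any $N$-dimensional lattice polytope $\Sigma\supset\Delta$, whatever the dimension of $\Delta$. Indeed, a monomial change of variables splits off the factor $(Q-1)^{N-\dim\Delta}$. Also, the normalized volume of $\Delta$ in its own lattice is at most that of $\Sigma$, as one sees by forming successive pyramids over $\Delta$ with apexes among the vertices of $\Sigma$.

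\begin{lemma}\label{degree}
For $m\ge1$, the sequence $M_m(n)$ has total degree at most $80^{14m}d^{4m}$.
\end{lemma}

\begin{proof}
The moment $M_m(n)$ is the sum of $\psi_n\big(\sum_j(-1)^{j-1}g(\mathbf y_j)\big)$ over $\mathbf y_1,\dots,\mathbf y_{2m}\in Y(\F_Q)^2$, subject to the $2m$ equations
\[
t(\mathbf y_{2j-1})=t(\mathbf y_{2j}),\qquad s(\mathbf y_{2j})=s(\mathbf y_{2j+1}),
\]
with indices modulo $2m$. Write $\vp_i=N_i/D$, where $N_i,D$ have degree at most $2d$ and $Y=\{D\ne0\}$. For each of the $4m$ coordinates $y$, introduce a variable $z$ and the equation $zD(y)=1$, so that $\vp_i(y)=zN_i(y)$. Detect all $6m$ equations with additive characters.

This expresses $Q^{6m}M_m(n)$ as the sum of $\psi_n(f)$ over $\F_Q^N$, with $N=14m$. Every monomial of $f$ has degree at most $2d$ in the original $4m$ variables and at most $2$ in the others. Its exponent vector therefore lies in the coordinate simplex with $4m$ edges of length $4d$ and $10m$ edges of length $4$ at the origin. Split $\mathbb A^N$ into $2^N$ coordinate tori. The corresponding faces of the simplex have normalized volume at most $4^Nd^{4m}$. Hence the total degree is at most $2^N10^N4^Nd^{4m}$.
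\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
Since $M_{m+1}(n)\le\|U_n\|^2M_m(n)$, Proposition \ref{weak} gives $w_{m+1}\le w_m+7/4$. Lemma \ref{integer} improves this to $w_{m+1}\le w_m+1$. As $w_0=1$, we get $w_m\le m+1$.

Write $M_m(n)=\sum c_\alpha\alpha^n$ as in Lemma \ref{degree}. The series $\sum_nM_m(n)z^n$ converges for $|z|<q^{-m-1}$, and the rational function it defines has a pole at each $1/\alpha$. So every $\alpha$ satisfies $|\alpha|\le q^{m+1}$, and
\[
\|U_1\|^{2m}\le M_m(1)\le80^{14m}d^{4m}q^{m+1}.
\]
Taking $2m$-th roots and letting $m\to\infty$ gives $\|U_1\|\le80^7d^2q^{1/2}$.
\end{proof}

\section{Proof of Proposition \ref{weak}}\label{sec:weak}

We use the following consequence of Deligne's theorem.

\begin{thm}[\cite{De}, \cite{K2}]
Let $W$ be a variety over $\F_Q$ of dimension at most $\nu$, and let $f$ be a regular function on $W$. Suppose that $f\notin\wp\,k(W')$ for each $\nu$-dimensional irreducible component $W'$ of $W_k$. Then
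\begin{equation}\label{eq:deligne}
\Big|\sum_{x\in W(\F_Q)}\psi_n(f(x))\Big|\le BQ^{\nu-1/2},
\end{equation}
where $B$ is the sum of the compactly supported Betti numbers of the Artin--Schreier sheaf of $f$ on $W_k$. For affine $W$, the number $B$ is bounded in terms of the number of variables, the number and degrees of the equations, and the degree of $f$.
\end{thm}

Two things could make $\|U_n\|$ as large as $Q$: a single large entry, or a splitting of the phase $g$ into algebraic functions of $s$ and of $t$. Lemmas \ref{entries} and \ref{nosplit} exclude them in turn.

For the first we need some ramification theory; see \cite[Chapter 1]{K1} and \cite[Chapter VI]{S}. All representations below have finite image. An irreducible representation of the Galois group of $k((z))$ has a single \emph{break} $b\ge0$, and its Swan conductor is $b$ times its dimension. Its twist by a character of break $e$ has break at most $\max(b,e)$, with equality if $b\ne e$. If $b=1$, then its twist by the Artin--Schreier character of $\xi/z$ has break less than $1$ for some $\xi\in k$ \cite[8.5.7]{K1}.

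\begin{lemma}\label{entries}
Let $h\notin Z$, and let $X\subset Y_k^2$ be an irreducible curve on which $s$ and $t$ are constant. Then $g\notin\wp\,k(X)$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $k(\vp_1,\vp_2)=k(R)$ for a rational function $R$. It is separable, since $\vp_1',\vp_2'$ are not both zero. Write $\vp_i=\phi_i\circ R$ for $i=0,1,2$. Let $V$ be the permutation representation of the absolute Galois group of $k(w)$ attached to the cover $w=R(y)$. Let $\cL_c$ be the Artin--Schreier character of $c\phi_0(w)$. For a pole $x$ of $\phi_0$, put $e_x=\max_c\Sw_x(\cL_c)$. As in \eqref{eq:reduced}, we have $e_x\ge1$, and the maximum is attained for all but finitely many $c$. We make two claims.

\smallskip
(a) \emph{If $V\otimes\cL_c$ has a break less than $e_x$ at $x$, then $c\in Z_0$.}

Let $\rho$ be an irreducible constituent of $V$ under inertia at $x$, with break $b$. The break of $\rho\otimes\cL_c$ is at most $\max(b,e_x)$, and equality holds for all but finitely many $c$. This is clear if $b>e_x$. If $b\le e_x$ and equality fails at $c_0$, then it holds whenever $\cL_{c-c_0}$ has break $e_x$. So under the hypothesis of (a), $\Sw_x(V\otimes\cL_c)$ is less than its maximum over $c$. The formula for the conductor of an induced representation gives
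\[
\Sw_x(V\otimes\cL_c)=\Sw_x(V)+\sum_{R(y_0)=x}\Sw_{y_0}(c\vp_0).
\]
One of the last terms is therefore not maximal, which proves (a).

\smallskip
(b) \emph{For each irreducible constituent $V'$ of $V$ and each pole $x$ of $\phi_0$, some $V'\otimes\cL_c$ has a break less than $e_x$ at $x$.}

The middle extension of $V'$ to $\mathbb P^1$ is a direct summand of $R_*\overline{\mathbb Q}_\ell$. Its $H^1$ vanishes, because the source of $R$ has genus zero. By the Grothendieck--Ogg--Shafarevich formula, the Artin conductors of $V'$ sum to at most $2\dim V'$. If all breaks at $x$ exceeded $1$, the conductor at $x$ alone would be larger than this. So some break $b$ is at most $1$. If $b<e_x$, take $c=0$. Otherwise $b=e_x=1$. Then $\cL_c$ is locally the character of $\xi_1(c)/z$, with $\xi_1:k\to k$ surjective, and (b) follows from the result on break $1$ quoted above.

\smallskip
Both $y$ and $y'$ are nonconstant on $X$. Translation by the constant value of $(s,t)$ therefore preserves the closure of the image of $\Gamma$. It induces an automorphism $\tau$ of $\mathbb P^1$ such that each $\phi_i\circ\tau-\phi_i$ is constant and $R(y)=\tau(R(y'))$ on $X$. In particular $\tau^*\cL_c\cong\cL_c$, the map $\tau$ permutes the poles of $\phi_0$, and $e_{\tau(x)}=e_x$.

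View $X$ as a cover of the $w$-line by $w=R(y')$. Its permutation representation is a summand of $V\otimes\tau^*V$. If $g\in\wp\,k(X)$, then this summand contains $\cL_h$, by Frobenius reciprocity. As $V$ is self-dual, there are irreducible constituents $V_1,V_2$ of $V$ with $V_1\otimes\cL_h\cong\tau^*V_2$. Fix a pole $x$. By (b), choose $c$ such that $V_2\otimes\cL_c$ has a break less than $e_x$ at $\tau(x)$. Then
\[
V_1\otimes\cL_{h+c}\cong\tau^*(V_2\otimes\cL_c)
\]
has such a break at $x$. By (a), both $c$ and $h+c$ lie in $Z_0$. Hence $h\in Z$, a contradiction.
\end{proof}

In the next two lemmas $k$ may be any algebraically closed field of characteristic $p$, and $E=k(y,y')$. The first lemma removes additive polynomials composed on the outside of $\vp_i$.

\begin{lemma}\label{primitive}
Let $\vp$ be a nonconstant rational function over $k$. The algebraic closure of $k(\vp(y)-\vp(y'))$ in $E$ is $k(P(y)-P(y'))$ for some rational function $P$ with $P'\ne0$.
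\end{lemma}

\begin{proof}
After taking $p$-th roots we may assume that $\vp'\neq0$. The algebraic closure is the function field of a unirational curve, so it equals $k(u)$ for some $u$. Write $\vp(y)-\vp(y')=\eta(u)$. The field $k(y',u)$ lies between $k(y',\vp(y))$ and $k(y',y)$. Adjoining an indeterminate to a finite separable extension creates no new intermediate fields, so $k(y',u)=k(y',P(y))$ for some $P$. Thus $u=\mu_{y'}(P(y))$ with $\mu_{y'}\in\mathrm{PGL}_2(k(y'))$. Changing $P$, we may assume that $\mu_{y_0}$ is the identity at a general point $y_0\in k$. Then
\[
\eta\circ\mu_{y'}=\eta+\vp(y_0)-\vp(y').
\]

The $\mu\in\mathrm{PGL}_2(k)$ for which $\eta\circ\mu-\eta$ is constant form an algebraic group. The constant defines a homomorphism to $\mathbb G_a$ with finite kernel and infinite image. So the identity component, which contains the family $\mu_{y'}$, is conjugate to the group of translations. Applying one M\"obius transformation to both $u$ and $P$, we obtain $u=P(y)+\beta(y')$. Since $\eta(u)$ vanishes on the diagonal, $P+\beta$ is constant. Finally, $P'\ne0$ because $\vp\in k(P)$.
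\end{proof}

\begin{lemma}\label{nosplit}
Suppose that $s=\vp_1(y)-\vp_1(y')$ and $t=\vp_2(y)-\vp_2(y')$ are algebraically independent. Let $g\in k(y')\setminus\wp\,k(y')$. Then $\wp(z)=g$ has no solution in the compositum $E\cdot\overline{k(s)}\cdot\overline{k(t)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{primitive} we may replace $s,t$ by $P_1(y)-P_1(y')$ and $P_2(y)-P_2(y')$. Now $P_i'\ne0$, and $k(s)$, $k(t)$ are algebraically closed in $E$. Suppose that a solution $z$ exists. Being separable over $E$, it lies in $E\cdot k(s)^\sep\cdot k(t)^\sep$.

Let $Y_0$ be the open part of the affine line where $P_1,P_2,g$ are regular and $P_1'P_2'\neq0$. In $Y_0^2$ the curves $s=0$ and $t=0$ are smooth, and each of their components dominates both factors. Both $s$ and $t$ are uniformizers along the diagonal $\Delta$, whose function field is $k(y')$. The residue of $t/s$ along $\Delta$ is $P_2'/P_1'$.

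\smallskip
\emph{Case 1: $P_2'/P_1'$ is not constant.} Let $\hat E$ be the completion of $E$ along $\Delta$. Then $z\in\hat EL_1L_2$ for finite Galois extensions $L_1/k((s))$ and $L_2/k((t))$. Eisenstein polynomials over $k((s))$ or $k((t))$ remain Eisenstein over $\hat E$. Hence $\hat EL_i/\hat E$ is totally ramified and has the same Galois group as $L_i$. It follows that
\[
L:=\hat EL_1\cap\hat EL_2=\hat E\cdot k((\sigma))=\hat E\cdot k((\tau))
\]
for intermediate fields $k((\sigma))\subset L_1$ and $k((\tau))\subset L_2$. Both $\sigma$ and $\tau$ are uniformizers of $L$, and $L$ has residue field $k(y')$. Moreover,
\[
\Gal(\hat EL_1L_2/L)=\Gal(L_1/k((\sigma)))\times\Gal(L_2/k((\tau))).
\]
By Artin--Schreier theory, $g=B_1(1/\sigma)-B_2(1/\tau)+\wp(w)$. Here $w\in L$, and $B_1,B_2$ are polynomials over $k$ in which every exponent is prime to $p$.

The element $g-\wp(w)$ is integral or has a pole of order divisible by $p$. So if $B_1,B_2$ are not both zero, their leading poles must cancel. Then the residue of $\tau/\sigma$ lies in $k$. The residue of $t/s$ is a constant times the $[L:\hat E]$-th power of this residue, so it also lies in $k$, contrary to assumption. Thus $g=\wp(w)$. Then $w$ is integral, and reduction to the residue field gives $g\in\wp\,k(y')$, a contradiction.

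\smallskip
\emph{Case 2: $P_2'/P_1'$ is constant.} We first show that, after possibly interchanging $s$ and $t$, the curve $t=0$ has a component $D$ on which $s$ is nonconstant.

Suppose not, and let $C$ be the closure of the image of $(P_1,P_2)$. Let $N_1,N_2\subset k$ be the finite groups of horizontal and of vertical translations preserving $C$. The constant value of $s$ on any component of $t=0$ lies in $N_1$. So the general fibres of the second projection of $C$ are $N_1$-orbits. This projection is separable, and hence $k(P_1,P_2)^{N_1}=k(P_2)$. Likewise $k(P_1,P_2)^{N_2}=k(P_1)$.

Put $\theta_i(X)=\prod_{a\in N_i}(X-a)$. This polynomial is additive, and its derivative is a nonzero constant. The fixed field of $N_1\times N_2$ equals both $k(\theta_1(P_1))$ and $k(\theta_2(P_2))$. Thus $\theta_2(P_2)=\mu(\theta_1(P_1))$ for a M\"obius transformation $\mu$. Differentiation shows that $\mu'$ is constant, so $\mu$ is affine. Then $\theta_2(t)$ is a constant multiple of $\theta_1(s)$, which contradicts algebraic independence. Hence $D$ exists.

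Let $\rho_1,\rho_2$ be the restriction maps from $\Gal(E^\sep/E)$ to the absolute Galois groups of $k(s)$ and $k(t)$. They are surjective, as these fields are algebraically closed in $E$. The character $\chi(\gamma)=\gamma z-z\in\F_p$ vanishes on $\ker\rho_1\cap\ker\rho_2$. It also vanishes on all inertia groups above $\Delta$ and $D$, because $g$ is regular there.

Fix a place above $\Delta$, with decomposition group $G_\Delta$ and inertia group $I_\Delta$. It determines inertia groups $I_1$ at $s=0$ and $I_2$ at $t=0$. Since $k$ is algebraically closed, $\rho_i(G_\Delta)\subset I_i$. Since $s$ is a uniformizer along $\Delta$, the Eisenstein argument above gives $\rho_1(I_\Delta)=I_1$. In the same way, an inertia group $I_D$ above $D$ maps under $\rho_2$ onto a conjugate of $I_2$. As $\rho_2$ is surjective, we may choose $I_D$ with $\rho_2(I_D)=I_2$. Also $\rho_1(I_D)$ is trivial, because the valuation of $D$ is trivial on $k(s)$.

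Given $\gamma\in G_\Delta$, choose $\alpha\in I_\Delta$ with $\rho_1(\alpha)=\rho_1(\gamma)$, and then $\beta\in I_D$ with $\rho_2(\beta)=\rho_2(\alpha^{-1}\gamma)$. Then $\gamma$ and $\alpha\beta$ have the same images under $\rho_1$ and $\rho_2$, so $\chi(\gamma)=\chi(\alpha\beta)=0$. Thus $\Delta$ splits in $E(z)$. This again gives $g\in\wp\,k(y')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
The fibres of $(s,t):Y^2\to\mathbb A^2$ have dimension at most one and are defined by equations of bounded degree. By Lemma \ref{entries} and \eqref{eq:deligne}, all entries of $U_n$ are $O(Q^{1/2})$, uniformly in their position.

If $s$ and $t$ are algebraically dependent, the nonzero entries lie on a fixed irreducible curve which is not a horizontal or vertical line. Each row and column then has $O(1)$ nonzero entries, and $\|U_n\|=O(Q^{1/2})$.

Suppose that $s$ and $t$ are independent. Only finitely many points of $\mathbb A^2$ have an infinite fibre. Let $\Omega\subset Y^2$ be the complement of these fibres, and define $U_n'$ in the same way as $U_n$ with $\Omega$ in place of $Y^2$. Then $\|U_n-U_n'\|=O(Q^{1/2})$. Moreover,
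\[
\|U_n'\|^4\le\tr\,(U_n'{U_n'}^*)^2=\sum_{W(\F_Q)}\psi_n\big(g(\mathbf y_{11})-g(\mathbf y_{12})-g(\mathbf y_{21})+g(\mathbf y_{22})\big),
\]
where $W\subset\Omega^4$ is defined by requiring that $s_i=s(\mathbf y_{ij})$ depend only on $i$ and $t_j=t(\mathbf y_{ij})$ only on $j$. The map $(s_1,s_2,t_1,t_2):W\to\mathbb A^4$ has finite fibres. So $\dim W\le4$, and these four functions are algebraically independent on each four-dimensional component $W'$.

Suppose that the phase lies in $\wp\,k(W')$ for such a component. Put $k'=\overline{k(s_2,t_2)}$. The coordinates of $\mathbf y_{ij}$ are algebraic over $k(s_i,t_j)$, and those of $\mathbf y_{11}$ are algebraically independent over $k'$. The field $k'(\mathbf y_{11})\cdot\overline{k'(s_1)}\cdot\overline{k'(t_1)}$ therefore contains $k(W')$, together with solutions of $\wp(z)=g(\mathbf y_{ij})$ for $(i,j)\ne(1,1)$. Hence it contains a solution of $\wp(z)=g(\mathbf y_{11})$. Since $h\notin Z$, this contradicts Lemma \ref{nosplit} over $k'$.

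Thus \eqref{eq:deligne} applies to $W$ and gives $\|U_n'\|^4=O(Q^{7/2})$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

For $(a,b)\ne(0,0)$, Weil's theorem bounds $|K(a,b)|$ in the three cases by $(d-1)/r$, $4r/(r^2-1)$ and $3/r^2$. Each is less than $1$, so $H=\Fq^2$.

(1) Let $f=1_{\F_r}$. Then $\|f\|_2^2=1/r$ and $\E[f]^2=1/q$. Since $m(r-1)$ divides $q-1$, exactly $m(r-1)+1$ elements $y$ satisfy $y^m\in\F_r$. For $x\in\F_r$ we therefore have $\cA_\Gamma(f,f)(x)-\E[f]^2=m(r-1)/r^2$. Consequently
\[
\|\cA_\Gamma(f,f)-\E[f]^2\|_2\ge m(1-1/r)\,r^{-3/2}\ge\tfrac13\,d\,q^{-1/4}\|f\|_2^2.
\]

(2) Choose $\omega\ne0$ with $\omega^r=-\omega$, and put $J(z)=(z-z^r)/\omega$. This is an $\F_r$-linear map onto $\F_r$ with kernel $\F_r$, and $J(1/z)=-J(z)/z^{r+1}$. Let $\chi$ be the quadratic character of $\F_r$, and set
\[
f_1(z)=\chi(J(z)),\qquad f_2(z)=\chi(-J(z)).
\]
Both have mean zero. Since $(y^2)^{r+1}$ is a square in $\F_r$,
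\begin{equation}\label{eq:agree}
f_1(x+y^2)=f_2(x+y^{-2})\qquad(x\in\F_r,\ y\neq0).
\end{equation}
The common value is $\pm1$ except for the $2(r-1)$ values of $y$ with $y^2\in\F_r^*$. So $\cA_\Gamma(f_1,f_2)=1-2/(r+1)\ge2/3$ on $\F_r$, which gives the first assertion. For the second, take $A_0=\F_r$, $A_1=\{f_1=1\}$ and $A_2=\{f_2=-1\}$. By \eqref{eq:agree} there is no triple, and
\[
|A_0||A_1||A_2|=r^3(r-1)^2/4\ge q^{5/2}/7.
\]

(3) Let $A=\{z:z+z^{r^2}\in\F_r\}$. This is an additive group of size $r^3$. Suppose that $z,z^2\in A$. Then $z+z^{r^2}$ and $z^2+z^{2r^2}$ lie in $\F_r$, and hence so does $z\cdot z^{r^2}$. Thus $z$ is a root of a quadratic over $\F_r$. It follows that $z^{r^2}=z$, and so $2z\in\F_r$. A triple in $A$ therefore forces $\lambda y^2\in\F_r$. Every element of $\F_r$ is a square in $\Fq$, so $y=0$. \qed

\section{Proof of Corollary \ref{smallchar}}\label{sec:cor}

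We bound the main term from below with the removal lemma of Fox and Lov\'asz. A \emph{triangle} is a triple with sum zero.

\begin{thm}[\cite{FL}]
For each prime $p$ there is $C_p>0$ with the following property. Let $0<\epsilon<1$, and let $X_0,X_1,X_2$ be subsets of a finite $\F_p$-vector space $G$. If $X_0\times X_1\times X_2$ contains fewer than $(\epsilon/3)^{C_p}|G|^2$ triangles, then all of them can be destroyed by deleting at most $\epsilon|G|$ elements.
\end{thm}

Put $\kappa=C_p+3$ and $c_p=1/(4\kappa)$. Let $A\subset\Fq$ have density $\delta\ge Cd^2q^{-c_p}$. Since $\delta\le1$, this forces $d\le q^{1/4}$. As $\Gamma(0)=(0,0)$, the coset $H$ is a group. Define
\[
\tilde H=\{(x,x+s,x+t):x\in\Fq,\ (s,t)\in H\},\qquad G=\Fq^3/\tilde H.
\]
Let $\pi_0,\pi_1,\pi_2:\Fq\to G$ be induced by the coordinate inclusions. Then $(a_0,a_1,a_2)\in\tilde H$ exactly when $\sum_i\pi_i(a_i)=0$. The cokernels of the $\pi_i$ are the quotients of $\Fq$ by the groups generated by the values of $\vp_0$, $\vp_2$ and $\vp_1$. Each has order at most $d$, so
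\[
q/|G|\le|\ker\pi_i|\le dq/|G|.
\]

Let $A'$ consist of those $a\in A$ for which $A$ has density at least $\delta/6$ in each of the three cosets $a+\ker\pi_i$. Then $|A'|\ge\delta q/2$. Put $X_i=\pi_i(A')$. Each $a\in A'$ gives the triangle $(\pi_0(a),\pi_1(a),\pi_2(a))$, and deleting one element of $G$ affects at most $3dq/|G|$ values of $a$. The removal lemma with $\epsilon=\delta/(7d)$ therefore yields at least $(\delta/(21d))^{C_p}|G|^2$ triangles. Each lifts to at least $(\delta q/(6|G|))^3$ points of $A^3\cap\tilde H$. Since $|\tilde H|=q^3/|G|$,
\[
\E[1_A\,\cA_H(1_A,1_A)]\ge\Big(\frac{\delta}{21d}\Big)^{\kappa}\ge\frac{C}{21}\,dq^{-1/4},
\]
provided that $C\ge21$. By Theorem \ref{main}, replacing $\cA_H$ by $\cA_\Gamma$ changes the left side by $\lesssim dq^{-1/4}$. The $y$ for which two terms of the progression coincide contribute at most $3d/q$. For large $C$, a progression with three distinct terms remains. \qed

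\end{document}
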